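\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{Gthm}{Growth theorem}
\newtheorem*{Cthm}{Comparison theorem}
\newtheorem*{Sthm}{Small slope theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rmk}[subsubsection]{Remark}

\begin{document}

\title[On the growth of rational vertex operator algebras]{On the growth of rational vertex operator algebras}
\author{Claude}
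\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational vertex operator algebras are conjectured to be $C_2$-cofinite. We do not settle this conjecture, but prove weak forms of two of its consequences from rationality alone. The irreducible modules have at most exponential growth, so their characters converge near $q=0$, and weak modules of sufficiently small slope are completely reducible. For a simple algebra we also show that one irreducible character converges on the unit disk if and only if all of them do.
\end{abstract}

\maketitle

A vertex operator algebra $V$ is rational if its admissible modules are completely reducible. Zhu proved that the characters of such an algebra converge and are modular under a second hypothesis, the finiteness of $\dim V/C_2(V)$ \cite{Zhu}. This hypothesis is conjectured to follow from rationality. Equivalently, for $V$ of CFT type, rationality should imply that all weak modules are completely reducible \cite{DLMreg, LiFinite, ABD}.

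Recent progress on the conjecture assumes that $V$ is strongly finitely generated, or imposes a condition on its growth (see \S\ref{History}). To our knowledge, no upper bound for $\dim V_n$ has been derived from rationality alone, so the character of $V$ was not known to converge at any nonzero value of $q$. In this paper we give such a bound. The conjecture itself remains open, and \S\ref{Limits} says what we do not prove.

To state the results, we fix some notation. Throughout, $V=\bigoplus_{n\geq 0}V_n$ is a vertex operator algebra over $\CC$, and $[\omega]$ is the class of its conformal vector in Zhu's algebra $A(V)$. Modules $M=\bigoplus_{n\geq 0}M_n$ are graded starting from their lowest weight space, and $M_{\leq n}:=M_0\oplus\cdots\oplus M_n$. Most of our statements use only that $[\omega]$ is algebraic over $\CC$. This holds when $A(V)$ is finite-dimensional, and in particular when $V$ is rational.

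\begin{Gthm}[Theorem \ref{thm:growth}]
Suppose that $[\omega]$ is algebraic. There is an integer $d\geq 1$ such that, for $M=V$ and for every irreducible ordinary $V$-module $M$,
\[
\dim M_n=O\big((d+1)^n\big).
\]
In particular, if $V$ is rational, then $\sum_n (\dim M_n)\,q^n$ converges on the disk $|q|<1/(d+1)$ for every irreducible admissible module $M$.
\end{Gthm}

The next result says that $V$ and its irreducible modules have the same type of growth.

\begin{Cthm}[Theorem \ref{thm:comparison}]
Suppose that $V$ is simple and $[\omega]$ is algebraic. There is an integer $h\geq 1$ with the following property. For every irreducible ordinary $V$-module $M$ there is an integer $e$ such that, for all $n\geq 0$,
\[
\dim M_n\leq \dim M_0\cdot \dim V_{\leq (h+1)n+e}
\qquad\mbox{and}\qquad
\dim V_n\leq \big(\dim M_{\leq hn+e}\big)^2 .
\]
\end{Cthm}

Thus convergence on the whole unit disk needs to be checked for only one character (Corollary \ref{cor:oneall}). In \S\ref{Examples} we verify it for algebras with a free field realization, which need not respect any grading.

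Our last result concerns weak modules. In \S\ref{Slope} we measure how far a weak module is from being admissible by its \textit{slope}. Admissible modules have slope~$0$.

\begin{Sthm}[Theorem \ref{thm:slope}]
Let $V$ be rational. There is an integer $h\geq 1$ such that, for every $r$ with $0\leq r<1/h$, all weak $V$-modules of slope at most $r$ are direct sums of irreducible ordinary modules.
\end{Sthm}

The same statement for $r=1$ would imply that $V$ is $C_2$-cofinite (Proposition \ref{prop:slopeone}).

All three theorems come from Proposition \ref{prop:identity}. It turns a polynomial relation $f([\omega])=0$ into a formula for $f(L_0)$, valid on every weak module, as a sum of products of a raising mode and a lowering mode of finitely many fixed fields. The formula resembles the Sugawara construction with its zero mode term absent. It shows that a vector of degree $n$ can be assembled from vectors of bounded degree in at most $n$ steps, and also lowered to a nonzero vector of bounded degree in at most $n$ steps. The integers $d$ and $h$ are the number of terms in the formula and a bound for the weights of its fields.

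\subsection{History of finiteness conditions}\label{History}
Dong, Li, and Mason showed that a rational vertex operator algebra has finitely many irreducible admissible modules, and that their graded pieces are finite-dimensional \cite{DLMtw}. They also introduced regularity, that is, complete reducibility of all weak modules \cite{DLMreg}. Li proved that regularity implies $C_2$-cofiniteness \cite{LiFinite}, and Abe, Buhl, and Dong proved that a rational, $C_2$-cofinite algebra of CFT type is regular \cite{ABD}.

The conjecture is proved in \cite{C1} for strongly finitely generated algebras of CFT type whose irreducible modules are $C_1$-cofinite. The strongly finitely generated case is also studied in \cite{ZA1, ZA2}, and \cite{ZA1} asks whether strong finite generation can be dropped. The unitary case is treated in \cite{Unitary}, by an argument that uses a growth assumption.

\subsection{History of spanning sets}
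If $V$ is of CFT type and strongly finitely generated, then spanning sets of PBW type give $\dim V_n\leq e^{O(\sqrt n)}$, see \cite{KarelLi, GN}.

The work closest to ours is that of Dong and Zhang \cite{DZ}, who proved that $V$ is finitely generated whenever $[\omega]$ is algebraic. We take from them both this hypothesis and the observation that a relation $f([\omega])=0$ involves only finitely many elements of $V$. Finite generation does not by itself bound $\dim V_n$, because a vector of weight $n$ might need arbitrarily long products of raising and lowering modes. Here we show that raising modes suffice.

\subsection{What is not proved}\label{Limits}
The conjecture predicts growth $e^{O(\sqrt n)}$, and we do not exclude exponential growth. We do not prove strong finite generation, modular invariance, or convergence of trace functions other than characters. We say nothing about weak modules whose slope lies between $1/h$ and $1$.


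\section{Background}

\subsection{Modes}
We follow the conventions of \cite{LL}. The spaces $V_n$ are finite-dimensional, and we do not assume that $V_0=\CC\vac$. Write $Y(a,z)=\sum_{m}a_{(m)}z^{-m-1}$ for the vertex operator of $a\in V$ on a weak module. For $a$ homogeneous and $k\in\ZZ$, set
\[
a_k:=a_{(\wt a-1+k)},
\]
and extend $a\mapsto a_k$ linearly. Then $\omega_k=L_k$ and $[L_0,a_k]=-k\,a_k$. Thus $a_k$ lowers degrees by $k$. On every weak module, and for all $m,n,l\in\ZZ$, one has the Borcherds identity
\begin{multline}\label{eq:Borcherds}
\sum_{i\geq 0}\binom{m}{i}\big(a_{(n+i)}b\big)_{(m+l-i)}\\
=\sum_{i\geq 0}(-1)^i\binom{n}{i}\Big(a_{(m+n-i)}b_{(l+i)}-(-1)^n\,b_{(n+l-i)}a_{(m+i)}\Big).
\end{multline}

\subsection{Modules}\label{Modules}
A weak module $M$ is \textit{admissible} if it has a grading $M=\bigoplus_{n\geq 0}M_n$ with $a_kM_n\subseteq M_{n-k}$. We set $M_n=0$ for $n<0$. We say that an admissible module is \textit{ordinary of lowest weight $\lambda$} if $M_0\neq 0$, each $M_n$ is finite-dimensional, and $L_0$ acts on $M_n$ by $\lambda+n$. Every irreducible ordinary module has this form, and so does $V$, with $\lambda=0$. We use three standard facts.
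\begin{enumerate}[(a)]
\item If $V$ is rational, then $A(V)$ is finite-dimensional and every irreducible admissible module is ordinary \cite{DLMtw}.
\item The submodule of a weak module generated by a vector $v$ is spanned by the vectors $u_kv$, for $u\in V$ and $k\in\ZZ$ \cite[\S 4.5]{LL}.
\item The set of $a\in V$ such that $Y(a,z)$ vanishes on a given weak module is an ideal \cite[\S 4.5]{LL}. It is therefore zero if $V$ is simple and the module is nonzero.
\end{enumerate}

\subsection{Zhu's algebra}
For homogeneous $a\in V$, for $b\in V$, and for an integer $s\geq 0$, set
\[
a*_sb:=\Res_z\,\frac{(1+z)^{\wt a}}{z^{s+1}}\,Y(a,z)b=\sum_{i\geq 0}\binom{\wt a}{i}a_{(i-s-1)}b .
\]
If $b$ is homogeneous too, then
\begin{equation}\label{eq:weight}
a*_sb\in V_{\leq \wt a+\wt b+s}.
\end{equation}
Let $O(V)$ be the span of the elements $a*_1b$. Zhu's algebra is $A(V):=V/O(V)$, with product induced by $*_0$ and unit $[\vac]$ \cite{Zhu}. The following formula is a form of the computation in \cite{Zhu} that makes the lowest weight space of a module into an $A(V)$-module. We need it on the whole module.

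\begin{lemma}\label{lem:modes}
For $a,b\in V$ homogeneous, $s\geq 0$, and $k\in\ZZ$, one has on every weak module
\[
(a*_sb)_k=\sum_{j\geq s}\binom{j}{s}a_{-j}\,b_{k+j}+(-1)^s\sum_{j\geq 1}\binom{j+s-1}{s}b_{k-j}\,a_j .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:Borcherds} take $m=\wt a$, $n=-s-1$, and $l=\wt b+s+k-1$. The vector $a_{(i-s-1)}b$ has weight $\wt a+\wt b+s-i$, so the left-hand side is $(a*_sb)_k$. Since $(-1)^i\binom{-s-1}{i}=\binom{s+i}{s}$, the right-hand side is
\[
\sum_{i\geq 0}\binom{s+i}{s}\Big(a_{-s-i}\,b_{k+s+i}+(-1)^s\,b_{k-1-i}\,a_{i+1}\Big).
\]
Set $j=s+i$ in the first term and $j=i+1$ in the second.
\end{proof}


\section{A formula for a polynomial in $L_0$}\label{Identity}

From now on we assume that $[\omega]$ is algebraic, and we fix a nonzero polynomial $f\in\CC[x]$ with $f([\omega])=0$.

\subsection{The formula}

\begin{proposition}\label{prop:identity}
There exist $d\geq 1$, homogeneous vectors $a^1,b^1,\dots,a^d,b^d\in V$, and polynomials $p_1,\dots,p_d\in\CC[x,y]$ such that, on every weak $V$-module,
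\begin{equation}\label{eq:identity}
f(L_0)=\sum_{i=1}^d\sum_{k\geq 1}a^i_{-k}\;p_i(k,L_0)\;b^i_k .
\end{equation}
\end{proposition}

The sum is finite on each vector $v$, since $b^i_kv=0$ for $k\gg 0$.

\begin{proof}
Let $\mathcal{I}$ be the set of all expressions having the shape of the right-hand side of \eqref{eq:identity}, each regarded as an operator on all weak modules at once. It is a vector space. It is stable under left multiplication by $L_0$, because $L_0\,a_{-k}=a_{-k}(L_0+k)$.

Lemma \ref{lem:modes} with $s=1$ gives
\[
(a*_1b)_0=\sum_{k\geq 1}k\,\big(a_{-k}b_k-b_{-k}a_k\big).
\]
Hence $u_0\in\mathcal{I}$ for every $u\in O(V)$. The same lemma with $s=0$ gives, for every $b\in V$,
\[
(\omega*_0b)_0-L_0\,b_0=\sum_{k\geq 1}\big(L_{-k}b_k+b_{-k}L_k\big)\in\mathcal{I}.
\]
Define $w^{0}:=\vac$ and $w^{j}:=\omega*_0w^{j-1}$ for $j\geq 1$. The class of $w^j$ in $A(V)$ is $[\omega]^j$, and induction on $j$ shows that $(w^j)_0-L_0^j\in\mathcal{I}$.

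Write $f(x)=\sum_jf_jx^j$ and set $u:=\sum_jf_jw^j$. Then $u_0-f(L_0)\in\mathcal{I}$. The relation $f([\omega])=0$ says that $u\in O(V)$, so $u_0\in\mathcal{I}$ as well. Therefore $f(L_0)\in\mathcal{I}$.
\end{proof}

We fix one formula \eqref{eq:identity} for the rest of the paper, and set
\[
h:=\max\big\{1,\ \wt a^1,\ \wt b^1,\ \dots,\ \wt a^d,\ \wt b^d\big\}.
\]

\subsection{Raising and lowering}

\begin{lemma}\label{lem:updown}
Let $M$ be ordinary of lowest weight $\lambda$, and choose $n_0\geq 0$ such that $f(\lambda+n)\neq 0$ for all $n>n_0$. For $n>n_0$, the following hold.
\begin{enumerate}[(i)]
\item $M_n=\sum_{i=1}^d\sum_{k=1}^n a^i_{-k}M_{n-k}$.
\item If $v\in M_n$ and $b^i_kv=0$ for all $1\leq i\leq d$ and $1\leq k\leq n$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in M_n$, formula \eqref{eq:identity} reads
\[
f(\lambda+n)\,v=\sum_{i=1}^d\sum_{k=1}^n p_i(k,\lambda+n-k)\;a^i_{-k}\,b^i_k\,v .
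\]
Both statements follow on dividing by $f(\lambda+n)$.
\end{proof}


\section{Proofs of the growth and comparison theorems}

\subsection{Exponential growth}

\begin{theorem}[Growth theorem]\label{thm:growth}
Let $M$ and $n_0$ be as in Lemma \ref{lem:updown}. For all $n\geq n_0$, one has
\[
\dim M_{\leq n}\leq (d+1)^{n-n_0}\,\dim M_{\leq n_0}.
\]
Hence $\sum_n(\dim M_n)\,q^n$ converges for $|q|<1/(d+1)$.
\end{theorem}

\begin{proof}
For $n>n_0$, Lemma \ref{lem:updown}(i) gives $\dim M_n\leq d\,\dim M_{\leq n-1}$. Thus $\dim M_{\leq n}\leq (d+1)\dim M_{\leq n-1}$.
\end{proof}

When $V$ is rational, the theorem applies to every irreducible admissible module by \S\ref{Modules}(a).

\subsection{Modules grow no faster than $V$}
By \S\ref{Modules}(b), a product of modes applied to a vector can be rewritten using single modes. We bound the weights of the fields that are needed.

\begin{proposition}\label{prop:upper}
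Let $M$ be ordinary of lowest weight $\lambda$ and generated by $M_0$. There is an integer $e\geq 0$ such that, for all $n\geq 0$, the space $M_n$ equals
\[
E_n:=\mathrm{span}\,\big\{\,u_{-n}v \;:\; u\in V_{\leq (h+1)n+e},\ v\in M_0\,\big\}.
\]
\end{proposition}

\begin{proof}
Let $n_0$ be as in Lemma \ref{lem:updown}. By \S\ref{Modules}(b), each $M_n$ is spanned by the vectors $u_{-n}v$ with $u\in V$ and $v\in M_0$. Since $M_{\leq n_0}$ is finite-dimensional, we can choose $e$ so that $M_n=E_n$ for $n\leq n_0$.

Let $n>n_0$, and assume that $M_m=E_m$ for all $m<n$. Fix $a\in\{a^1,\dots,a^d\}$. By Lemma \ref{lem:updown}(i), it is enough to show that
\begin{equation}\label{eq:claim}
a_{-k}M_{n-k}\subseteq E_n\qquad\mbox{for all }k\geq 1 .
\end{equation}
This is trivial for $k>n$, and we argue by descending induction on $k$.

Let $1\leq k\leq n$. The space $M_{n-k}=E_{n-k}$ is spanned by vectors $b_{k-n}v$, where $v\in M_0$ and $b$ is homogeneous of weight at most $(h+1)(n-k)+e$. Since $a_jv=0$ for $j\geq 1$, Lemma \ref{lem:modes} gives
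\[
a_{-k}\,b_{k-n}v=(a*_kb)_{-n}\,v-\sum_{j>k}\binom{j}{k}a_{-j}\,b_{j-n}v .
\]
The $j$-th term of the sum lies in $a_{-j}M_{n-j}$, hence in $E_n$ by the descending induction. By \eqref{eq:weight}, the homogeneous components of $a*_kb$ have weight at most
\[
h+k+(h+1)(n-k)+e\;\leq\;(h+1)n+e,
\]
since $h\leq hk$. Thus $(a*_kb)_{-n}v\in E_n$, and \eqref{eq:claim} follows.
\end{proof}

\subsection{Modules grow no slower than $V$}
The next argument is modeled on Joseph's proof of Bernstein's inequality for the Weyl algebra, see \cite[Ch.~9]{Coutinho}. There one lowers the degree of a nonzero element by taking commutators with the generators. Here Lemma \ref{lem:updown}(ii) plays that role.

Let $M$ be ordinary of lowest weight $\lambda$. For $N\in\ZZ$, let $\pi_N\colon M\to M_{\leq N}$ be the projection, and set
\[
I_N:=\big\{\,a\in V\;:\;\pi_N\big(a_{(p)}x\big)=0\ \mbox{ for all }p\in\ZZ\mbox{ and }x\in M_{\leq N}\,\big\}.
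\]
These subspaces decrease as $N$ increases.

\begin{lemma}\label{lem:lowering}
Let $b\in V$ be homogeneous with $\wt b\leq h$, and let $k\geq 1$. Then $b_kI_N\subseteq I_{N-hk}$.
\end{lemma}

\begin{proof}
Set $m:=\wt b-1+k\geq 0$, so that $b_k=b_{(m)}$. For $a\in I_N$ and $p\in\ZZ$, identity \eqref{eq:Borcherds} gives
\[
\big(b_{(m)}a\big)_{(p)}=\sum_{i=0}^m(-1)^i\binom{m}{i}\Big(b_{(m-i)}a_{(p+i)}-(-1)^m\,a_{(m+p-i)}b_{(i)}\Big).
\]
For $0\leq i\leq m$, the operator $b_{(i)}$ changes degrees by $\wt b-1-i$. This number lies between $-k$ and $h-1$, so its absolute value is at most $hk$.

Let $x\in M_{\leq N-hk}$. The vector $a_{(p+i)}x$ has no components of degree at most $N$, so $b_{(m-i)}a_{(p+i)}x$ has none of degree at most $N-hk$. Also $b_{(i)}x\in M_{\leq N}$, so $a_{(m+p-i)}b_{(i)}x$ has no components of degree at most $N$. Hence $\pi_{N-hk}$ kills $(b_{(m)}a)_{(p)}x$.
\end{proof}

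\begin{proposition}\label{prop:lower}
Let $V$ be simple and let $M$ be ordinary of lowest weight $\lambda$. There is an integer $e\geq 0$ such that, for all $n\geq 0$, the space $V_n$ embeds linearly in $\End(M_{\leq hn+e})$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Choose $n_0\geq 0$ with $f(n)\neq 0$ for all $n>n_0$. By \S\ref{Modules}(c), one has $\bigcap_NI_N=0$. Since $V_{\leq n_0}$ is finite-dimensional, there is $e\geq 0$ with $V_{\leq n_0}\cap I_e=0$.

\smallskip
\noindent\textit{Step 2.} We show by induction on $n$ that $V_n\cap I_{hn+e}=0$. For $n\leq n_0$ this follows from Step 1. Let $n>n_0$ and $a\in V_n\cap I_{hn+e}$. For $1\leq k\leq n$, Lemma \ref{lem:lowering} gives
\[
b^i_k\,a\in V_{n-k}\cap I_{h(n-k)+e}=0 .
\]
Lemma \ref{lem:updown}(ii), applied to the module $V$, then gives $a=0$.

\smallskip
\noindent\textit{Step 3.} Set $N:=hn+e$, and consider the linear map
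\[
V_n\longrightarrow\End(M_{\leq N}),\qquad a\longmapsto\sum_{k=-N}^{N}\pi_N\circ a_k\big|_{M_{\leq N}} .
\]
The summands have distinct degrees, and $\pi_N\circ a_k$ vanishes on $M_{\leq N}$ when $|k|>N$. The kernel is therefore $V_n\cap I_N$, which is zero by Step 2.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}[Comparison theorem]\label{thm:comparison}
Let $V$ be simple and let $M$ be an irreducible ordinary $V$-module. There is an integer $e$ such that, for all $n\geq 0$,
\[
\dim M_n\leq \dim M_0\cdot \dim V_{\leq (h+1)n+e}
\qquad\mbox{and}\qquad
\dim V_n\leq \big(\dim M_{\leq hn+e}\big)^2 .
\]
\end{theorem}

\begin{proof}
The module $M$ is generated by $M_0$. Take the larger of the two integers $e$ given by Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\begin{corollary}\label{cor:oneall}
Let $V$ be simple and rational, and let $0<\alpha<1$. Each of the following properties holds for all irreducible admissible $V$-modules $M$ as soon as it holds for one:
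\begin{enumerate}[(i)]
\item the series $\sum_n(\dim M_n)\,q^n$ converges for $|q|<1$;
\item $\dim M_n\leq e^{O(n^\alpha)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two properties say that $\log\dim M_{\leq n}$ is $o(n)$ and $O(n^\alpha)$, respectively. By Theorem \ref{thm:comparison}, each holds for $M$ if and only if it holds for $V$.
\end{proof}


\section{Weak modules of small slope}\label{Slope}

\subsection{Slopes}
A \textit{word} is a product $w=c^1_{k_1}\cdots c^\ell_{k_\ell}$ of modes of homogeneous vectors $c^1,\dots,c^\ell\in V$. We write
\[
\wt w:=\sum_{j}\wt c^j\qquad\mbox{and}\qquad |w|:=\sum_j k_j .
\]
Thus $w$ lowers degrees by $|w|$.

\begin{defn}
Let $r\geq 0$. A vector $v$ in a weak module has \textit{slope at most $r$} if there is a constant $C$ such that $wv=0$ for every word $w$ with $|w|>r\wt w+C$. A weak module has slope at most $r$ if all its vectors do.
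\end{defn}

If $v$ satisfies the condition with constant $C$, then $c_kv$ satisfies it with constant $C+r\wt c-k$. The vectors of slope at most $r$ therefore form a submodule. In an admissible module, a vector of degree $n$ satisfies the condition with $r=0$ and $C=n$.

\begin{theorem}[Small slope theorem]\label{thm:slope}
Let $0\leq r<1/h$, and let $N$ be a weak $V$-module of slope at most $r$. Then $L_0$ acts locally finitely on $N$, and $N$ is admissible. If $V$ is rational, then $N$ is a direct sum of irreducible ordinary modules.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of numbers $\mu+n$, where $\mu$ is a root of $f$ and $n\in\ZZ_{\geq 0}$. Let $N^{\Lambda}\subseteq N$ be the sum of the generalized eigenspaces of $L_0$ with eigenvalue in $\Lambda$. It is stable under $L_0$ and under the operators $a^i_{-k}$ with $k\geq 1$.

For $\ell\geq 0$, let $N^{(\ell)}$ be the space of vectors killed by all words of length $\ell$ in the letters $b^i_k$ with $k\geq 1$. In particular, $N^{(0)}=0$. Such a word $w$ has $|w|\geq\ell$ and $\wt w\leq h\ell$. Since $rh<1$, every vector of $N$ lies in some $N^{(\ell)}$.

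We show by induction on $\ell$ that $N^{(\ell)}\subseteq N^\Lambda$. Let $v\in N^{(\ell)}$ with $\ell\geq 1$. Each $b^i_kv$ with $k\geq 1$ lies in $N^{(\ell-1)}\subseteq N^\Lambda$, so \eqref{eq:identity} gives $f(L_0)v\in N^\Lambda$. Hence $v$ is killed by a nonzero polynomial in $L_0$ whose roots lie in $\Lambda$, that is, $v\in N^\Lambda$.

Thus $N=N^\Lambda$. Each class in $\CC/\ZZ$ that meets $\Lambda$ does so in a set of the form $\mu+\ZZ_{\geq 0}$. Give degree $n$ to the generalized eigenspace with eigenvalue $\mu+n$. Since $[L_0,a_k]=-k\,a_k$, this grading makes $N$ admissible. The last statement follows from rationality and \S\ref{Modules}(a).
\end{proof}

\subsection{Slope one}
The following is Li's argument that regularity implies $C_2$-cofiniteness \cite{LiFinite}. We only record the slope of the module that it produces. Recall that $C_2(V)$ is the span of the vectors $a_{(-2)}b$, for $a,b\in V$.

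\begin{proposition}\label{prop:slopeone}
If $V$ is not $C_2$-cofinite, then it has a weak module of slope at most $1$ that is not admissible.
\end{proposition}

\begin{proof}
The formula for the contragredient action,
\[
\langle a_k\varphi,\,x\rangle=(-1)^{\wt a}\sum_{j\geq 0}\frac{1}{j!}\,\big\langle\varphi,\,(L_1^ja)_{-k}\,x\big\rangle ,
\]
defines operators $a_k$ on the full dual space $V^*$. The vectors $\varphi\in V^*$ such that, for each $a$, one has $a_k\varphi=0$ for $k\gg0$ form a weak module \cite{LiFinite}.

By \cite{LiAb}, there is a decreasing filtration $(F^p)_{p\in\ZZ}$ of $V$ with $F^p=V$ for $p\leq 0$, with $F^1=C_2(V)$, and with $c_{(m)}F^p\subseteq F^{p-m-1}$ for all $c$, $m$, and $p$. For homogeneous $c$, the last property reads $c_{-k}F^p\subseteq F^{p+k-\wt c}$. Since $\wt (L_1^ja)\leq\wt a$, the transpose of a word $w$ maps $V$ into $F^{|w|-\wt w}$. Hence every $\varphi\in V^*$ that vanishes on $C_2(V)$ is killed by all words with $|w|>\wt w$. Such a $\varphi$ generates a weak module of slope at most $1$.

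The subspace $C_2(V)$ is graded and has infinite codimension. We can therefore choose $\varphi$ to be nonzero on infinitely many $V_n$. Then $L_0$ does not act locally finitely on the module generated by $\varphi$. Admissible modules have slope $0$, so by Theorem \ref{thm:slope} this module is not admissible.
\end{proof}


\section{Free field realizations}\label{Examples}

Many vertex operator algebras are constructed inside $\beta\gamma$ systems or their tensor products with other free fields. The weight spaces of the ambient algebra may be infinite-dimensional, so an embedding gives no immediate bound for $\dim V_n$. When $[\omega]$ is algebraic, Lemma \ref{lem:updown} supplies one.

\subsection{Embeddings}
Let $U=\bigoplus_{n\geq 0}U_n$ be a graded vertex superalgebra with finite-dimensional pieces, and let $W$ be the quotient of $U$ by an ideal, which need not be graded.

\begin{proposition}\label{prop:embedding}
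Suppose that $V$ is a vertex subalgebra of $W$. There is an integer $C$ such that $\dim V_n\leq\dim U_{\leq C(n+1)}$ for all $n\geq 0$.
\end{proposition}

\begin{proof}
Let $W^{D}$ be the image of $U_{\leq D}$ in $W$. Choose $n_0\geq 0$ with $f(n)\neq0$ for all $n>n_0$. Choose $e\geq 0$ such that $W^e$ contains $V_{\leq n_0}$ and $a^1,\dots,a^d$.

The grading of $U$ gives $a^i_{(m)}W^D\subseteq W^{D+e-m-1}$. For $k\geq 1$, one has $a^i_{-k}=a^i_{(m)}$ with $-m-1=k-\wt a^i\leq k$. Therefore
\[
a^i_{-k}W^D\subseteq W^{D+e+k}\subseteq W^{D+(e+1)k}.
\]
By Lemma \ref{lem:updown}(i) and induction on $n$, we get $V_n\subseteq W^{(e+1)n+e}$ for all $n$. Take $C=e+1$.
\end{proof}

\subsection{Free fields}
Let $W$ be a finite tensor product of Heisenberg algebras of finite rank, free fermions, $bc$ and $\beta\gamma$ systems, and affine vertex superalgebras of finite-dimensional Lie superalgebras.

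Then $W$ is a quotient of the universal affine vertex superalgebra $U$ of a finite-dimensional Lie superalgebra $\mathfrak{a}$ with an invariant form. For a $\beta\gamma$ system, take the Lie algebra with $[\beta,\gamma]=\kappa$ and $\kappa$ central, with the zero form, and divide by the ideal generated by $\kappa_{(-1)}\vac-\vac$. Fermions are treated in the same way. Grade $U$ by giving $\mathfrak{a}$ weight one. The PBW theorem bounds $\dim U_n$ by the $n$-th coefficient of $\prod_{j\geq 1}(1-q^j)^{-\dim\mathfrak{a}}$, which is at most $e^{O(\sqrt n)}$.

\begin{corollary}
Let $V$ be a simple rational vertex operator algebra that embeds as a vertex algebra in such a $W$. Then every irreducible admissible $V$-module $M$ satisfies $\dim M_n\leq e^{O(\sqrt n)}$. In particular, $\sum_n(\dim M_n)\,q^n$ converges for $|q|<1$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:embedding} gives the bound for $M=V$. Corollary \ref{cor:oneall} extends it to all irreducible modules.
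\end{proof}


\end{document}
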